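# The flow complex has exponential size in $\mathbb R^3$ and is NP-hard to compute in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow complex of a finite set $P\subset\mathbb R^d$ consists of the stable manifolds of the distance function to $P$. In this paper we show that its worst-case size for $n$ points in $\mathbb R^3$ is $2^{\Theta(n)}$. The stable manifold of one non-degenerate saddle of index 2 may need $2^{\lfloor (n-3)/2\rfloor}$ triangles, and it never needs more than $12\cdot 26^n$. We then consider the incidences between saddles of index 1 and 2, which form a graph of polynomial size. In $\mathbb R^3$ this graph can be computed in polynomial time, together with the number of orbits along each edge. For every $d\ge4$, deciding a single incidence is NP-hard and counting the orbits is #P-hard.

# *Part I: Background and an informal account of the results*

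## 1. Introduction

Let $P$ be a set of $n$ points in $\mathbb R^d$, called *sites*, and let every point of space move in the direction in which its distance to $P$ grows fastest. The points that end in a given critical point form the *stable manifold* of that critical point. The collection of stable manifolds is the *flow complex* of $P$. It was introduced by Giesen and John [9] and is closely related to Edelsbrunner's Wrap [8]. Its natural filtration has the homotopy types of the alpha shapes [2, 6]. It has been used for surface reconstruction [7] and for the reconstruction of general compact sets [4].

Unlike the alpha shapes, the flow complex is not a subcomplex of the Delaunay triangulation. Its vertices are found by a recursion in which each new vertex is built from an earlier one, so the $O(n^2)$ bound for Delaunay triangulations in $\mathbb R^3$ does not carry over. This raises two questions.

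1. How large can the flow complex of $n$ points in $\mathbb R^3$ be?
2. Can at least the incidences between its cells be computed in polynomial time?

To our knowledge both have been open since the complex was introduced. We know of no earlier superpolynomial example, and of no polynomial-time algorithm or hardness result for the incidences in dimension three or more.

## 2. Saddles and their stable manifolds

A *1-saddle* is the midpoint of two sites whose diametral ball contains no other site. A *2-saddle* is the circumcentre of an acute triangle of sites whose smallest circumscribed ball contains no other site.

The stable manifold of a 2-saddle $z$ is found by following orbits backwards from $z$ inside the Voronoi facets [9]. Three orbits arrive in $z$. Traced backwards, each of them either reaches a 1-saddle, or meets the boundary of its facet and branches in two. The result is a binary forest. Coning its segments to their nearest sites gives a surface made of triangles.

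We call $z$ *regular* if no tie occurs in this process. In $\mathbb R^3$ this is the usual non-degeneracy requirement that the traced orbits avoid Voronoi vertices and meet no right-angled triangle of sites. The *size* of $z$ is the least number of triangles whose union is its closed stable manifold. A *connection* is an orbit from a 1-saddle to $z$.

## 3. Overview of results

The *spread* $\Delta$ of $P$ is the ratio of the largest to the smallest distance between sites.

**Size.** In every dimension a regular 2-saddle has size at most $12\min(\Delta^2,26^n)$ (Theorem 9.2). In $\mathbb R^3$ there is an open set of configurations with a regular 2-saddle of size at least $2^{\lfloor(n-3)/2\rfloor}$ (Theorem 12.1). There are fewer than $n^3$ saddles of index 2, so the total size of the regular ones is $2^{\Theta(n)}$ in the worst case.

**Incidences in $\mathbb R^3$.** One can decide in polynomial time whether a 2-saddle is regular and, if it is, count its connections from every 1-saddle (Theorem 10.2).

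**Incidences in $\mathbb R^d$, $d\geq4$.** It is NP-hard to decide whether a given 1-saddle is connected to a given regular 2-saddle, and #P-hard to count the connections (Theorem 12.2).

Running times are measured in bit operations, for sites with rational coordinates.

## 4. Motivation and earlier work

### 4.1 Algorithms for the flow complex

Giesen and John [9] construct the three-dimensional complex triangle by triangle. Cazals, Parameswaran and Pion [5] give a robust implementation that handles the cascaded constructions. Buchin, Dey, Giesen and John [2] describe the cells recursively in all dimensions. Theorem 12.1 shows that any algorithm which outputs the triangles needs a number of steps exponential in $n$ on some inputs.

Some applications need only the Hasse diagram, which records the incidences between critical points of consecutive indices. Giesen and Kühne [10] compute this diagram in any dimension. It has polynomial size for fixed $d$. Nevertheless, Theorem 12.2 rules out a polynomial algorithm for $d=4$, unless $\mathrm P=\mathrm{NP}$.

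### 4.2 Other gradient structures

The river network of a triangulated terrain has worst-case complexity $\Theta(n^3)$ [1]. A discrete gradient on a cell complex may have exponentially many paths between two critical cells. These are paths in an explicit acyclic graph, and so are easy to count. In the flow complex, the continuation of an orbit depends on its exact position in a Voronoi facet. Our reduction uses this position to store information.

## 5. Contributions: pleats in a stable manifold

Suppose that a backward orbit runs in the facet between sites $a$ and $b$. If it branches at a site $c$, it continues in the facets $ac$ and $bc$. Now place a fourth site $q$ in the diametral balls of both $ac$ and $bc$. If both orbits branch at $q$, we obtain
$$ab\ \longrightarrow\ ac,\ bc\ \longrightarrow\ aq,\ cq,\ cq,\ bq .$$
The facet $cq$ is visited twice, so the stable manifold has a pleat. Repeating the construction on $cq$ doubles the number of orbits at the cost of two more sites.

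In $\mathbb R^3$ the orbits in a facet form a one-parameter family. Their fate changes at only polynomially many parameter values, which gives the algorithm. In $\mathbb R^4$ there is a second parameter. We arrange that one side of the $j$-th pleat adds a prescribed number $w_j$ to it, while the other side adds nothing. The orbits in the last facet then carry all subset sums of the $w_j$.

### 5.1 Method

The backward recursion is due to Giesen and John [9]. We rewrite it as a linear rule on direction vectors. To control the rule we place the sites almost in a plane, at heights of different orders of magnitude, so that they are met in a prescribed order. The idea of encoding candidate solutions by exponentially many geometric paths, and then filtering them, goes back to Canny and Reif [3], who used it for shortest paths among obstacles.

## 6. Future work

The base of the exponential lies between $\sqrt2$ and $26$, and we have not optimized either bound. Our upper bounds and our algorithm concern regular 2-saddles. We do not bound the size of degenerate stable manifolds, or of cells of dimension at least three when $d\geq 4$.

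The bound $12\Delta^2$ shows that exponential examples need exponential spread. It also gives an algorithm for the connections, in any dimension, that is polynomial in the input length and $\Delta$. We do not know the best exponent of $\Delta$.

# *Part II: Precise statements and proofs*

## 7. Definitions and known facts

For $x\in\mathbb R^d$, let $\Theta(x)$ be the set of sites nearest to $x$. For a set $B$ of sites, let $\operatorname{dr}(B)$ be the centre of the smallest ball enclosing $B$. A point $x$ is *critical* if $x=\operatorname{dr}(\Theta(x))$. We use one known fact about the flow.

**Theorem 7.1** ([9] for $d=3$, [2] for all $d$; see [12] for the flow of a general closed set). *Every point is the start of exactly one orbit. An orbit is a polygonal path with finitely many pieces, the last possibly a ray, and $\Theta$ is constant in the interior of each piece. It leaves each of its non-critical points $x$ in the direction $x-\operatorname{dr}(\Theta(x))$, and it ends at the first critical point it meets, if there is one.*

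The stable manifold $S(z)$ of a critical point $z$ is the set of points whose orbit ends in $z$.

For a pair of sites $e=\{a,b\}$ we write $m_e$ for its midpoint and $|e|=|a-b|$ for its length. The *depth* of a point $p$ is
$$D_e(p)=(p-a)\cdot(b-p)=\tfrac14|e|^2-|p-m_e|^2 .$$
It is positive exactly when $p$ lies in the open diametral ball of $e$. We have
$$|a-b|^2=|a-p|^2+|p-b|^2+2D_e(p).\tag{1}$$
The pair $e$ is *Gabriel* if every other site has negative depth. In that case $m_e$ is a 1-saddle. A point $z$ is a 2-saddle if $\Theta(z)$ is the vertex set of an acute triangle with circumcentre $z$.

The orbits that emanate from a 1-saddle $m_e$ start along rays orthogonal to $e$. Accordingly, a *connection* from $m_e$ to $z$ is such a ray with an initial open segment in $S(z)$. We say that $m_e$ is *incident* to $z$ if $m_e\in\overline{S(z)}$.

## 8. The stable manifold of a 2-saddle is given by a binary forest

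### 8.1 The splitting rule

A *state* $\sigma=(e,\nu)$ consists of a pair $e=\{a,b\}$, called its *label*, and a non-zero vector $\nu\perp b-a$, taken up to a positive factor. Put $G_\sigma(p)=\nu\cdot(a-p)$. On the ray $x=m_e+t\nu$ we have
$$|x-p|^2-|x-a|^2=2t\,G_\sigma(p)-D_e(p).\tag{2}$$
Hence $I(\sigma)=\{t>0:\Theta(m_e+t\nu)=e\}$ is an open interval. We call $\sigma$ *admissible* if this interval is not empty. We then write $s(\sigma)$ for the closure of the corresponding part of the ray. Its *lower end* is the end nearer to $m_e$.

**Lemma 8.1.** *Let $\sigma=(e,\nu)$ be admissible. If $e$ is Gabriel, the lower end of $s(\sigma)$ is $m_e$. If some sites have positive depth, then*
$$\kappa(p)=G_\sigma(p)/D_e(p)$$
*is positive for each of them. In that case the lower end is $x=m_e+\nu/(2\kappa)$, where $\kappa$ is the least of these numbers, and $\Theta(x)$ consists of $e$ and the minimizers.*

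*Proof.* Fix $t_0\in I(\sigma)$ and a site $p\notin e$. The right side of (2) is affine in $t$ and positive at $t_0$. If $D_e(p)\le0$, it is therefore positive on $(0,t_0]$. If $D_e(p)>0$, then $G_\sigma(p)>0$, and it is positive exactly for $t>1/(2\kappa(p))$. ∎

An admissible state is a *leaf* if its label is Gabriel. It *splits at $p$* if $p$ is the unique minimizer of $\kappa$ among the sites of positive depth. In all other cases it is *degenerate*. If $\sigma$ splits at $p$, its *children* are
$$\big(\{a,p\},\ \nu+\kappa(p)\,(b-p)\big)\quad\text{and}\quad\big(\{b,p\},\ \nu+\kappa(p)\,(a-p)\big).\tag{3}$$
After multiplication by $D_e(p)$, the first direction takes the division-free form
$$D_e(p)\,\nu+\big(\nu\cdot(a-p)\big)(b-p),\tag{4}$$
and similarly for the second. This expression is linear in $\nu$ and quadratic in the sites.

**Lemma 8.2.** *If $\sigma$ splits, its children are admissible, and the upper end of their segments is the lower end $x$ of $s(\sigma)$. Every state is a child of at most one state.*

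*Proof.* Let $\sigma'=(e',\nu')$ be the first child and let $\tau=1/(2\kappa(p))$. Then
$$x-m_{e'}=\tau\nu+\tfrac12(b-p)=\tau\nu'.$$
As $\Theta(x)=\{a,b,p\}$, this vector is orthogonal to $p-a$. Moreover
$$-D_{e'}(b)=|b-p|^2+D_e(p)>0,$$
so $x\neq m_{e'}$. For $\sigma'$ and the site $b$, the expression (2) is thus positive at $t=0$ and zero at $t=\tau$. For the sites outside $\{a,b,p\}$ it is positive at $\tau$. So $I(\sigma')$ is non-empty with supremum $\tau$. The second child is symmetric.

A child therefore determines $x$ and the triangle $\Theta(x)$. By (1), $e$ is the longest side of that triangle, and $\nu$ is the direction of $x-m_e$. ∎

### 8.2 The forest

Let $z$ be a 2-saddle. Its *roots* are the three states $(e,z-m_e)$, where $e$ is a side of the triangle $\Theta(z)$. The opposite vertex has negative depth because the triangle is acute. As in Lemma 8.2, the roots are therefore admissible with upper end $z$. They are not children of any state, since the triangle at the upper end of a child is obtuse.

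Let $\mathcal T(z)$ be the forest obtained from the roots by repeatedly taking children. By (1), labels become strictly shorter along each path, so a path has fewer than $n^2$ nodes. Distinct nodes carry distinct states, because parents are unique and siblings have different labels.

We call $z$ *regular* if no node of $\mathcal T(z)$ is degenerate. The labelled forest of a regular saddle is unchanged by small perturbations of the sites. Indeed, being a 2-saddle, being a leaf and splitting at a given site are open conditions. For the last one, note that a further site of depth zero has $G_\sigma>0$ by admissibility, so it cannot become the minimizer.

The next lemma is the description of [9] in our notation.

**Lemma 8.3.** *If $z$ is regular, then*
$$\overline{S(z)}=\bigcup_{\sigma=(e,\nu)\in\mathcal T(z)}\ \bigcup_{a\in e}\operatorname{conv}\big(s(\sigma)\cup\{a\}\big).$$
*The connections from a 1-saddle $m_g$ to $z$ correspond bijectively to the leaves labelled $g$. The saddle $m_g$ is incident to $z$ if and only if there is such a leaf.*

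*Proof.* Let $Y$ be the union of the segments $s(\sigma)$, with the lower ends of the leaves removed. Let $Y'$ be the union of $Y$ and all open segments $(a,y)$ with $y\in Y$ and $a\in\Theta(y)$. We claim that $S(z)=Y'$.

In the interior of $s(\sigma)$ we have $\operatorname{dr}(\Theta)=m_e$. The same holds at its lower end if $\sigma$ splits, because the splitting site lies in the diametral ball of $e$. So the points of $Y$ flow up the forest to $z$. On $(a,y)$ the only nearest site is $a$, so these points flow to $y$. Thus $Y'\subset S(z)$.

Conversely, consider a piece of an orbit that ends in a point $y\in Y'$, and let $B$ be the value of $\Theta$ in its interior. Then $B\subset\Theta(y)$, and the interior lies in the open segment from $\operatorname{dr}(B)$ to $y$. If $B$ is one site, this segment lies in $Y'$. Otherwise $y\in Y$, and there are three cases.

- The point $y$ is interior to $s(\sigma)$. Then $B$ is the label of $\sigma$ and the piece lies in $s(\sigma)$.
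- The point $y$ is the lower end of a state $(e,\nu)$ that splits at $p$. Between $m_e$ and $y$, the site $p$ is strictly nearer than the sites of $e$. This excludes $B=e$ and $B=e\cup\{p\}$, so the piece lies in the segment of a child.
- We have $y=z$. Then $B\ne\Theta(z)$ because $\operatorname{dr}(\Theta(z))=z$, so the piece lies in the segment of a root.

The first point of the piece is not critical, so it is neither a site nor the lower end of a leaf. Hence it also lies in $Y'$. Induction on the number of pieces proves the claim, and taking closures gives the formula.

A point of $\overline{S(z)}$ with two or more nearest sites lies on some $s(\sigma)$. The only critical points on these segments are $z$ and the lower ends of the leaves. The remaining statements follow. ∎

## 9. The forest has at most $3\cdot26^n$ leaves

A *splitting tree* in $P$ is a rooted binary tree labelled by pairs, in which the children of a node $\{a,b\}$ are $\{a,p\}$ and $\{b,p\}$ for some site $p$ of positive depth. Let $L_P(e)$ be the largest number of leaves of a splitting tree with root $e$. By (1),
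$$\sum_{\text{leaves } g}|g|^2\le|e|^2.\tag{5}$$
This gives $L_P(e)\le\Delta^2$. To remove the spread we decompose $P$ into clusters.

**Lemma 9.1.** *There is a function $\lambda:P\to[0,\infty)$ with $\sum_{p}\lambda(p)\le26^n$ such that $L_P(\{a,b\})\le\lambda(a)+\lambda(b)$ for all pairs.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

*The clusters.* Let $\ell_1\ge\dots\ge\ell_{n-1}$ be the edge lengths of a minimum spanning tree. Put $\Sigma_j=\sum_{i\ge j}\ell_i$, with $\Sigma_n=0$. Let $k\ge2$ be the least index with $\Sigma_k<\ell_{k-1}$, and put $r=\ell_{k-1}$. For $2\le j<k$ we have $\Sigma_{j-1}\le2\Sigma_j$. Hence
$$\operatorname{diam}P\le\Sigma_1\le2^{k-2}\Sigma_{k-1}\le2^{k-1}r .$$

Removing the $k-1$ longest edges leaves clusters $A_1,\dots,A_k$, of sizes $n_1\ge\dots\ge n_k$. Two sites of one cluster are at distance at most $\Sigma_k<r$, and we call such a pair *short*. Two sites of different clusters are at distance at least $r$, by minimality of the spanning tree, and we call such a pair *long*.

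A splitting tree with a short root has only short labels, so it stays in one cluster. Define $\lambda_0$ on each cluster by induction, and write $\lambda_0(e)$ for the sum of its two values on $e$. Then $L_P(e)\le\lambda_0(e)$ for short $e$.

*Trees with a long root.* Put $s=n-n_1$, so that $s\ge k-1\geq1$. The long nodes form a subtree containing the root, and every long internal node has a long child. By (5) there are at most $4^{k-1}\le4^s$ long leaves. So at most $4^s$ root-to-leaf paths of long nodes cover this subtree.

Each maximal short subtree is rooted at the sibling $\{b,p\}$ in a step $\{a,b\}\to\{a,p\}$ of one of these paths. Its number of leaves is at most
$$\lambda_0(\{b,p\})\le\lambda_0(\{a,b\})+\lambda_0(\{a,p\}).$$
The labels on a path are distinct, and each takes part in at most two steps. So the number of leaves accounted for by one path is at most
$$1+2\sum_{e\text{ long}}\lambda_0(e)\ \le\ 1+2\sum_{i=1}^k(n-n_i)26^{n_i}\ \le\ 3s(s+1)26^{n_1}.$$
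In the last step we used $n-n_i=s+(n_1-n_i)\le s\,26^{n_1-n_i}$ and $k\le s+1$. Thus $L_P(e)\le W$ for long $e$, where $W=3s(s+1)4^s26^{n_1}$.

*The new function.* Let $\lambda=\lambda_0$ on $A_1$ and $\lambda=\lambda_0+W$ elsewhere. Every long pair has a site outside $A_1$, so $\lambda$ bounds $L_P$ as required. Finally,
$$\sum_p\lambda(p)\le(s+1)(1+3s^24^s)\,26^{n_1}\le26^{s+n_1}.$$
Indeed, $(s+1)(1+3s^24^s)$ equals $26$ for $s=1$ and grows by a factor of at most $24$ when $s$ increases by one. ∎

**Theorem 9.2.** *Let $z$ be a regular 2-saddle of $n$ sites in $\mathbb R^d$ with spread $\Delta$. Then $\mathcal T(z)$ has at most $3\min(\Delta^2,26^n)$ leaves, and $z$ has size at most $12\min(\Delta^2,26^n)$.*

*Proof.* The forest consists of three splitting trees, so (5) and Lemma 9.1 bound the number of leaves. There are fewer than twice as many nodes as leaves. By Lemma 8.3, each node contributes two triangles. ∎

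## 10. Connections in $\mathbb R^3$ can be counted in polynomial time

In this section $d=3$, so the states with label $e$ form a circle $C_e$. After scaling we may assume that the sites have integer coordinates.

Fix a Gabriel pair $g$ and define a function $F$ on states. Put $F=1$ on leaves labelled $g$. On a state that splits, let $F$ be the sum of its values on the two children. Put $F=0$ on all other states. For regular $z$, the number of connections from $m_g$ is the sum of $F$ over the three roots.

For each pair $e$ consider the linear forms
$$\nu\mapsto G_\sigma(p),\qquad \nu\mapsto G_\sigma(p)D_e(q)-G_\sigma(q)D_e(p)\qquad(p,q\in P\setminus e).$$
Together with the constants $D_e(p)$, their signs determine the direction and the order of the bounds that (2) imposes on $t$. They therefore determine whether $\sigma$ is admissible, whether it splits, and at which site.

Call a state *basic* if it is a zero of one of these forms that does not vanish identically on $C_e$. We also declare two independent rational directions of each $C_e$ and their opposites to be basic, so that consecutive basic directions are less than $\pi$ apart. Let $\mathcal B$ be the set of all basic states and all their ancestors.

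**Lemma 10.1.** *The set $\mathcal B$ has $O(n^6)$ elements and can be computed in polynomial time. The function $F$ is constant on every arc of $C_e\setminus\mathcal B$.*

*Proof.* There are $O(n^4)$ basic states. By Lemma 8.2 the ancestors of a state form a single chain, which has fewer than $n^2$ elements.

To find the parent of an admissible state $\sigma'=(e',\nu')$, compute the upper end $x$ of $s(\sigma')$ from (2). If it exists and has exactly three nearest sites, the only candidate is $(e,x-m_e)$, where $e$ is the longest side of $\Theta(x)$. We test the candidate with the splitting rule. If $b$ is the site of $\Theta(x)\setminus e'$, the direction $x-m_e$ is a positive multiple of
$$|D_{e'}(b)|\,\nu'+2|G_{\sigma'}(b)|\,(m_{e'}-m_e).$$
So bit lengths grow additively along a chain, and remain polynomial.

We prove the last statement by induction on $|e|$. On an arc of $C_e\setminus\mathcal B$ all states behave alike under the splitting rule. If they do not split, $F$ is constant. If they split, each child depends continuously on $\nu$. It never lies in $\mathcal B$, since $\mathcal B$ is closed under taking parents. So each child stays within one arc of its own circle, where $F$ is constant by induction. ∎

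**Theorem 10.2.** *Given $P\subset\mathbb Q^3$ and a 2-saddle $z$, one can decide in polynomial time whether $z$ is regular. If it is, one can compute in polynomial time the number of connections from each 1-saddle to $z$.*

*Proof.* Compute $\mathcal B$ and sort it on each circle. Represent each arc by the sum of its two end vectors. Treat the pairs in order of increasing length. For each state of $\mathcal B$ and each representative, apply the splitting rule and look up the values of the children in the tables already built. By Lemma 10.1 this tabulates $F$, and by Lemma 9.1 its values have $O(n)$ bits. Then look up the three roots.

To decide regularity, run the same procedure with the value $1$ on degenerate states and $0$ on leaves. ∎

## 11. A cascade of pleats

### 11.1 A self-similar sequence in the plane

Identify the plane with $\mathbb C$. A dot still denotes the real inner product. Put
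$$\omega=\frac{1-4i}{1000},\qquad\varphi(\zeta)=\frac i2+\omega(\zeta+1),\qquad u_0=-1,\quad u_1=1,\quad u_{k+2}=\varphi(u_k).$$
Thus $u_2=i/2$ and $u_3=i/2+2\omega$. Write $\bar D_{k,l}(r)=(u_r-u_k)\cdot(u_l-u_r)$. Let $\operatorname{next}(k,l)$ be the least index $r\notin\{k,l\}$ with $\bar D_{k,l}(r)\ge0$, or $\infty$ if there is none.

**Lemma 11.1.** *Let $(a,b,c,q)=(2j,2j+1,2j+2,2j+3)$ with $j\ge0$. Then*
$$\operatorname{next}(a,b)=c,\qquad\operatorname{next}(a,c)=\operatorname{next}(b,c)=q,\qquad\operatorname{next}(a,q)=\operatorname{next}(b,q)=\infty .$$
*In the three finite cases the depth is strictly positive.*

*Proof.* Let $U$ be the closed disc of radius $2$ about $0$. The set $\varphi(U)$ lies within $3|\omega|<0.02$ of $i/2$, hence in the open unit disc. So all $u_k$ lie in the closed unit disc, and the diametral disc of any two of them lies in $U$. The diametral discs of our five pairs therefore lie in $\varphi^j(U)$. For $h<j$ this set is contained in $\varphi^{h+1}(U)$, which does not contain $\varphi^h(\pm1)$. So all indices below $2j$ have negative depth.

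For the other indices we may assume $j=0$, since $\varphi$ is a similarity. We compute
$$\bar D_{0,1}(2)=\tfrac34,\qquad\bar D_{0,2}(3)=0.002-4|\omega|^2,\qquad\bar D_{1,2}(3)=0.006-4|\omega|^2 .$$
These are positive because $4|\omega|^2=0.000068$. Also $\bar D_{0,1}(3)>0$, as $|u_3|<1$. So the triangle $u_0u_1u_2$ is obtuse at $u_2$, and the other three triangles on $u_0,\dots,u_3$ are obtuse at $u_3$. Their remaining angles are acute, which settles all indices $r\le3$.

Now let $r\ge4$. For $k\ge2$ we have $|u_k-i/2|\le2|\omega|<0.01$. Hence
$$1000(u_r-u_3)=(1-4i)(u_{r-2}-1)$$
is within $0.05$ of $1+\frac92i$. The vectors $u_r-u_0$ and $u_r-u_1$ are within $0.01$ of $1+\frac i2$ and $-1+\frac i2$ respectively. Their inner products with $1000(u_r-u_3)$ thus differ from $\frac{13}4$ and $\frac54$ by less than $0.2$. So $\bar D_{0,3}(r)<0$ and $\bar D_{1,3}(r)<0$. ∎

### 11.2 Lifting the sequence produces all subset sums

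Fix $M\ge1$ and non-negative integers $w_0,\dots,w_{M-1},T$. For a set $J$ of indices write $w(J)=\sum_{j\in J}w_j$. We work in $\mathbb R^4=\mathbb C\times\mathbb R\times\mathbb R$ with coordinates $(u,\xi,h)$. We call $h$ the *height* and put $\mathbf n=(0,0,1)$.

Let $\varepsilon>0$ be small, and put $N=2M+3$ and $\eta=\varepsilon^N$. Define
$$h_0=h_1=0,\qquad h_k=\varepsilon^{N-k}\quad(2\le k\le2M+2),$$
$$\xi_{2j}=w_j\,\bar D_{2j,2j+2}(2j+3)\,\varepsilon^{2j+3}\quad(0\le j<M),\qquad\xi_k=0\ \text{ for all other }k .$$
The set $P_\varepsilon$ consists of the $2M+3$ sites
$$p_k=(u_k,\xi_k,h_k)\quad(0\le k\le2M+1),\qquad p_*=\tfrac12(p_0+p_1)-\eta^{-1}\mathbf n .$$
The set $P^+_\varepsilon$ contains in addition the three *filter sites*
$$f_s=\Big(u_{2M+2}+s^2\eta^2\beta,\ \ s\eta,\ \ \varepsilon+\big(sT+\tfrac12s^2\big)\eta^2\Big),\qquad s\in\{-1,0,1\},$$
where $\beta=-i\omega^M/|\omega|^{2M}$. The vectors from $u_{2M}$ and $u_{2M+1}$ to $u_{2M+2}$ are $\omega^M(\pm1+i/2)$, so
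$$\beta\cdot(u_{2M+2}-u_{2M})=\beta\cdot(u_{2M+2}-u_{2M+1})=-\tfrac12.\tag{6}$$

Asymptotic notation refers to $\varepsilon\to0$, with $M$, the $w_j$ and $T$ fixed. An explicit value of $\varepsilon$ is chosen in Section 11.4.

**Lemma 11.2.** *For small $\varepsilon$ the following hold for both $P_\varepsilon$ and $P_\varepsilon^+$.*

1. *The circumcentre $z$ of $p_0p_1p_*$ is a 2-saddle. Its two roots whose labels contain $p_*$ are leaves.*
2. *For $0\le j\le M$ there are $2^j$ nodes of $\mathcal T(z)$ labelled $\{p_{2j},p_{2j+1}\}$. They have directions $\nu_J$, indexed by the subsets $J\subset\{0,\dots,j-1\}$, with*
$$\nu_J=-\mathbf n+O(\varepsilon^{N-2j-1}),\qquad\xi(\nu_J)=(w(J)+o(1))\,\eta .\tag{7}$$
3. *For $j<M$, each of these nodes splits at $p_{2j+2}$, and both its children split at $p_{2j+3}$. Two of the four grandchildren are leaves, and the other two are labelled $\{p_{2j+2},p_{2j+3}\}$.*

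*Proof.* *The roots.* Let $e_0=\{p_0,p_1\}$. The triangle $p_0p_1p_*$ is isosceles, with base length tending to $2$ and altitude $\eta^{-1}$. So it is acute, and $z=m_{e_0}-H\mathbf n$ with
$$2H=\eta^{-1}-\tfrac14\eta|e_0|^2 .$$
Every other site $p$ stays bounded and satisfies $h(p)/\eta\to\infty$. By (2),
$$|z-p|^2-|z-p_0|^2=2H\,h(p)-D_{e_0}(p)>0,\tag{8}$$
so $z$ is a 2-saddle. The depth of such a site $p$ for $\{p_*,p_0\}$ or $\{p_*,p_1\}$ is $-h(p)/\eta+O(1)<0$. Together with acuteness, this shows that both pairs are Gabriel. The third root is $(e_0,-\mathbf n)$, which gives statement 2 for $j=0$.

*One splitting step.* For a label $\{p_k,p_l\}$, the depth of $p_*$ tends to $-\infty$. The depth of every other site tends to the corresponding planar depth, where the filter sites correspond to the index $2M+2$. In particular, the label is Gabriel if $\operatorname{next}(k,l)=\infty$.

Suppose instead that $(k,l)$ is one of the three other pairs of Lemma 11.1, with $r=\operatorname{next}(k,l)\le2M+1$. Let $\sigma$ be an admissible state with this label and with $\nu=-\mathbf n+o(h_r)$. The sites of index below $r$ outside the label have negative depth. For every site $p$ of index at least $r$,
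$$G_\sigma(p)=h(p)-h_k+o(h_r)=(1+o(1))\,h(p).$$
The depths of these sites are bounded, and that of $p_r$ has a positive limit. Every later site has $h(p)/h_r\to\infty$. So $\sigma$ splits at $p_r$, and
$$\kappa(p_r)=(1+o(1))\,h_r/\bar D_{k,l}(r).\tag{9}$$
By (3), the directions of its children are $-\mathbf n+O(h_r)=-\mathbf n+o(h_{r+1})$.

*One pleat.* Let $(a,b,c,q)=(2j,\dots,2j+3)$ with $j<M$, and take a node labelled $\{p_a,p_b\}$ that satisfies (7). By the preceding step and Lemma 11.1, it splits at $p_c$ and its children split at $p_q$. The grandchildren $\{p_a,p_q\}$ and $\{p_b,p_q\}$ are leaves. The other two are labelled $\{p_c,p_q\}$ and satisfy the first estimate of (7) for $j+1$.

It remains to follow $\xi(\nu)$ through (3). The split at $p_c$ changes it by $O(h_c\,\varepsilon^{2j+3})=O(\varepsilon\eta)$. The step from $\{p_b,p_c\}$ to $\{p_c,p_q\}$ adds $\kappa(p_q)(\xi_b-\xi_q)=0$. By (9), the step from $\{p_a,p_c\}$ to $\{p_c,p_q\}$ adds
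$$\kappa(p_q)(\xi_a-\xi_q)=(1+o(1))\,\frac{\varepsilon^{N-2j-3}}{\bar D_{a,c}(q)}\;w_j\,\bar D_{a,c}(q)\,\varepsilon^{2j+3}=(w_j+o(1))\,\eta .$$
We index these two nodes by $J$ and $J\cup\{j\}$, which completes the induction. ∎

### 11.3 The filter detects the target sum

**Lemma 11.3.** *For small $\varepsilon$, the six pairs $\{p_{2M},f_s\}$ and $\{p_{2M+1},f_s\}$ are Gabriel in $P_\varepsilon^+$. The node $(\{p_{2M},p_{2M+1}\},\nu_J)$ splits at $f_s$ with $s=\operatorname{sign}(w(J)-T)$.*

*Proof.* Put $e=\{p_{2M},p_{2M+1}\}$ and $\delta_s=f_s-f_0$. For $p\in e$, the vector $f_0-p$ has $\xi$-coordinate $0$ and height $O(\varepsilon)$. So (6) gives
$$(f_0-p)\cdot\delta_s=\big(-\tfrac12s^2+o(1)\big)\eta^2,\qquad\delta_s\cdot\delta_t=(st+o(1))\,\eta^2 .\tag{10}$$
For $t\ne s$ it follows that
$$-D_{\{p,f_s\}}(f_t)=(f_0-p+\delta_t)\cdot(\delta_t-\delta_s)=\big(\tfrac12(s-t)^2+o(1)\big)\eta^2>0 .$$
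The sites $p_k\neq p$ have negative depth for $\{p,f_s\}$ by Lemma 11.1, and the depth of $p_*$ tends to $-\infty$. So the six pairs are Gabriel.

By Lemma 11.1, the sites of positive depth for $e$ are the three filter sites. Their depths have a common limit $\bar D>0$, and (10) gives $D_e(f_s)-D_e(f_0)=O(\eta^2)$. Let $\sigma=(e,\nu_J)$. By (7) we have $\kappa(f_0)=O(\varepsilon)$ and
$$G_\sigma(f_s)-G_\sigma(f_0)=-\nu_J\cdot\delta_s=\big(\tfrac12s^2-s(w(J)-T)+o(1)\big)\eta^2 .$$
Therefore
$$\begin{aligned}\kappa(f_s)-\kappa(f_0)&=\frac{G_\sigma(f_s)-G_\sigma(f_0)-\kappa(f_0)\big(D_e(f_s)-D_e(f_0)\big)}{D_e(f_s)}\\&=\big(\tfrac12s^2-s(w(J)-T)+o(1)\big)\frac{\eta^2}{\bar D}.\end{aligned}$$
For an integer $k$, the unique minimizer of $\frac12s^2-sk$ on $\{-1,0,1\}$ is $\operatorname{sign}k$. ∎

### 11.4 Polynomially many bits suffice

**Lemma 11.4.** *In time polynomial in $M$ and the bit lengths of the $w_j$ and $T$, one can compute a rational $\varepsilon_0>0$ with the following property. For each of the two sets, $z$ is a 2-saddle for all $\varepsilon\in(0,\varepsilon_0]$. The Gabriel pairs, the labelled forest $\mathcal T(z)$ and the signs of the heights of the vectors $\nu_J$ are the same throughout this interval.*

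*Proof.* Multiply the sites by $Q\varepsilon^N$, where $Q$ is a common denominator of all coefficients. This similarity does not affect the statement. The coordinates become integer polynomials in $\varepsilon$.

Let the *norm* of a polynomial be the sum of the absolute values of its coefficients. This norm is submultiplicative. The coordinates have norm at most an integer $\Lambda\geq2$ of polynomial bit length.

Consider the forest for small $\varepsilon$ described above. Compute the directions below the root $(e_0,-\mathbf n)$ by the rule (4). Each path has at most $2M+1$ steps, and each step multiplies the norm by $O(\Lambda^2)$. By induction along the paths, everything in the statement is determined by the signs of

- the depths $D_e(p)$;
- the expressions (8), with denominators cleared;
- the height of $\nu$ and the differences $G_\sigma(p)D_e(q)-G_\sigma(q)D_e(p)$ at each of these nodes.

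Each of these is an integer polynomial in $\varepsilon$ of norm at most $\Lambda'=\Lambda^{CM}$, for an absolute constant $C$. A non-zero polynomial of this kind has the sign of its lowest-order term throughout $(0,1/(2\Lambda')]$. So $\varepsilon_0=1/(2\Lambda')$ works for all of them at once. ∎

## 12. Exponential size in $\mathbb R^3$ and hardness in $\mathbb R^4$

**Theorem 12.1.** *For every $n\ge5$ there is a non-empty open set of configurations of $n$ sites in $\mathbb R^3$ with a regular 2-saddle of size at least $2^{\lfloor(n-3)/2\rfloor}$. This set contains a configuration with rational coordinates of bit length polynomial in $n$.*

*Proof.* Let $M=\lfloor(n-3)/2\rfloor$, and take $P_{\varepsilon_0}$ with all $w_j=0$. It lies in the three-dimensional subspace $\xi=0$. If $n$ is even, add one site so far away that it does not affect the forest.

There is no site of index $2M+2$, so $g=\{p_{2M},p_{2M+1}\}$ is Gabriel by Lemmas 11.1 and 11.4. By Lemmas 11.2 and 11.4, $z$ is regular and has $2^M$ leaves labelled $g$.

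The directions of these leaves are distinct, because distinct nodes carry distinct states. No two are opposite, because all have negative height. So they span $2^M$ distinct planes with $g$. By Lemma 8.3, each of these planes contains a non-degenerate triangle of $\overline{S(z)}$. Any finite family of triangles with union $\overline{S(z)}$ must have a member in each plane.

The forest and the signs of the heights persist under small perturbations (Section 8.2), and so does the bound. ∎

**Theorem 12.2.** *Fix $d\ge4$. The input is a finite set $P\subset\mathbb Q^d$, a 1-saddle, and a 2-saddle that is promised to be regular. Deciding whether the two saddles are incident is NP-hard, and incidence has certificates that can be checked in polynomial time. Counting the connections between them is #P-hard.*

*Proof.* By Lemma 8.3, a certificate is a path in $\mathcal T(z)$ from a root to a leaf with the given label. It has fewer than $n^2$ nodes and can be checked in polynomial time using (4).

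For hardness we reduce from Subset Sum, which is NP-hard [11]. Given $w_0,\dots,w_{M-1},T$, construct $P^+_{\varepsilon_0}\subset\mathbb Q^4\subset\mathbb Q^d$. By Lemma 11.4 this takes polynomial time. The roots and the splitting rule do not depend on the ambient dimension.

By Lemmas 11.2–11.4, $z$ is regular and $g=\{p_{2M},f_0\}$ is Gabriel. The leaves labelled $g$ correspond bijectively to the sets $J$ with $w(J)=T$. By Lemma 8.3, the number of connections from $m_g$ to $z$ is therefore
$$\#\big\{J\subset\{0,\dots,M-1\}: w(J)=T\big\},$$
and $m_g$ is incident to $z$ exactly when this number is positive.

Finally, counting the solutions of Subset Sum is #P-hard. Indeed, read the vertex incidence vectors of the edges of a bipartite graph as integers, in a base larger than the number of edges, and let $T$ have all digits equal to $1$. The solutions are then the perfect matchings, and counting these is #P-hard [13]. ∎

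## References

[1] M. de Berg, P. Bose, K. Dobrindt, M. van Kreveld, M. Overmars, M. de Groot, T. Roos, J. Snoeyink and S. Yu. The complexity of rivers in triangulated terrains. *Proc. 8th Canadian Conference on Computational Geometry*, 1996.

[2] K. Buchin, T. K. Dey, J. Giesen and M. John. Recursive geometry of the flow complex and topology of the flow complex filtration. *Computational Geometry* 40 (2008), 115–137.

[3] J. Canny and J. Reif. New lower bound techniques for robot motion planning problems. *Proc. 28th FOCS*, 1987, 49–60.

[4] F. Cazals and D. Cohen-Steiner. Reconstructing 3D compact sets. *Computational Geometry* 45 (2012), 1–13.

[5] F. Cazals, A. Parameswaran and S. Pion. Robust construction of the three-dimensional flow complex. *Proc. 24th Symposium on Computational Geometry*, 2008, 182–191.

[6] T. K. Dey, J. Giesen and M. John. Alpha-shapes and flow shapes are homotopy equivalent. *Proc. 35th STOC*, 2003.

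[7] T. K. Dey, J. Giesen, E. A. Ramos and B. Sadri. Critical points of the distance to an ε-sampling of a surface and flow-complex-based surface reconstruction. *Proc. 21st Symposium on Computational Geometry*, 2005.

[8] H. Edelsbrunner. Surface reconstruction by wrapping finite sets in space. In *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*, Springer, 2003, 379–404.

[9] J. Giesen and M. John. The flow complex: a data structure for geometric modeling. *Computational Geometry* 39 (2008), 178–190. Preliminary version in *Proc. 14th SODA*, 2003.

[10] J. Giesen and L. Kühne. A parallel algorithm for computing the flow complex. *Proc. 29th Symposium on Computational Geometry*, 2013.

[11] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.

[12] A. Lieutier. Any open bounded subset of $\mathbb R^n$ has the same homotopy type as its medial axis. *Computer-Aided Design* 36 (2004), 1029–1046.

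[13] L. G. Valiant. The complexity of computing the permanent. *Theoretical Computer Science* 8 (1979), 189–201.
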